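\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\M{\mathcal{M}}
\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\title{The exact Stieltjes order of hypergeometric functions via the beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
\parbox{12cm}{
\small\textbf{Abstract.} We give a short proof of the theorem of Karp
and Prilepkina on the exact Stieltjes order of the generalized
hypergeometric function. The only special function identities it uses
are the beta integral and the binomial series. A variant of the
argument yields their integral representation for complex parameters.}
\end{center}

\bigskip

\paragraph{1. Introduction.}
For $\alpha>0$ let $S_{\alpha}$ denote the class of generalized
Stieltjes functions
\begin{equation}\label{eq:S}
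f(z)=\frac{C}{z^{\alpha}}+\int\limits_{[0,\infty)}\frac{\rho(dt)}{(1+tz)^{\alpha}},
\qquad z\in\C\setminus(-\infty,0].
\end{equation}
Here $C\geq0$, the powers take their principal values, and $\rho$ is a
non-negative measure for which the integral converges. The
substitution $u=1/t$ leads to the equivalent form with the kernel
$(u+z)^{-\alpha}$. The number $\inf\{\alpha:f\in S_{\alpha}\}$ is
called the exact Stieltjes order of $f$. See \cite{KPbasic,Sokal} for
the general theory.

Given $A=(a_1,\ldots,a_q)$ and $B=(b_1,\ldots,b_q)$ with
$-b_i\notin\N_0$, we consider the function
\begin{equation}\label{eq:F}
f(z)={_{q+1}F_q}(\sigma,A;B;-z)=\sum_{n=0}^{\infty}
\frac{(a_1)_n\cdots(a_q)_n}{(b_1)_n\cdots(b_q)_n}\,\frac{(\sigma)_n(-z)^n}{n!},
\end{equation}
continued analytically from the unit disk to $\C\setminus(-\infty,-1]$.
As usual, $(a)_n$ is the rising factorial. We put
$\psi=\sum_{i=1}^q(b_i-a_i)$ and write $B\prec^WA$ (weak
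supermajorization) if
\begin{equation}\label{eq:maj}
0<a_1\leq\cdots\leq a_q,\quad 0<b_1\leq\cdots\leq b_q,\quad
\sum_{i=1}^ka_i\leq\sum_{i=1}^kb_i\quad(1\leq k\leq q).
\end{equation}

When $\sigma>0$ and $b_i>a_i>0$ for every $i$, the inclusion
$f\in S_{\sigma}$ is due to Euler for $q=1$ and follows from the
representations of Kiryakova \cite{Kiryakova} and of Karp and Sitnik
\cite{KS} for general $q$. Karp and Prilepkina \cite[Theorem~3]{KP}
proved that $B\prec^WA$ suffices, and that the order $\sigma$ is exact
if $\sigma\leq a_1$. They express the measure through Meijer's
$G$-function and deduce its positivity from a theorem of Alzer
\cite[Theorem~10]{Alzer} and Hausdorff's moment theorem. Exactness is
obtained from a criterion in \cite{KPbasic} and the asymptotics of a
fractional integral of the $G$-function. The case $\psi=0$ needs a
separate limiting argument.

Karp \cite{Karp} later obtained positivity from Bernstein's theorem
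and a lemma of Grinshpan and Ismail \cite{GI}, and Karp and L\'{o}pez
\cite{KL} computed the measure for $\psi=0$. In these papers, as in
Alzer's, the sign comes from the logarithmic derivative of a ratio of
gamma functions, combined with Tomi\'{c}'s inequality; see the account
in \cite[Section~2]{KPFox}.

In Section~2 we prove the theorem of Karp and Prilepkina without any
of these tools. Positivity follows from a finite induction which does
not distinguish between $\psi>0$ and $\psi=0$. Exactness follows from
the decay of $f$ on the positive half-axis. The individual ingredients
are old. Gauss's sum was applied to a ratio of four gamma functions by
Boyd \cite{Boyd}, and the measure for $q=2$ is known from
\cite[Theorem~6.2]{Dufresne} and \cite{KP}, where the link with Gauss's
sum is noted. The way we shorten $A$ and $B$ is borrowed from inductive
proofs of Horn's theorem on the diagonals of Hermitian matrices, see
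\cite{CL,ChanLi}. The monotonicity of $x^{\alpha}f(x)$ used for
exactness is one of Sokal's conditions \cite{Sokal}. We have not seen
these ingredients combined in this way before. Section~3, which is not
needed for the main theorem, derives the representation
\cite[Theorem~2]{KP} for complex parameters by the same method.

\paragraph{2. Positivity and the exact order.}
Fix $a>0$. Let $\M_a$ be the set of finite functions on $(-a,\infty)$
of the form
\[
s\mapsto\int\limits_{(0,1]}t^s\,\nu(dt),\qquad \nu\geq0.
\]
This set is closed under multiplication: take the image of
$\nu_1\otimes\nu_2$ under $(t_1,t_2)\mapsto t_1t_2$. By monotone
convergence it also contains the sum of any pointwise convergent series
of its elements with non-negative coefficients. Finally,
\begin{equation}\label{eq:beta}
\frac{\Gamma(s+c)}{\Gamma(s+d)}\in\M_a\quad\text{for}\quad a\leq c\leq d.
\end{equation}
Indeed, for $c<d$ the beta integral gives
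$\nu(dt)=t^{c-1}(1-t)^{d-c-1}dt/\Gamma(d-c)$, and for $c=d$ we take the
unit mass $\delta_1$ at $t=1$.

The first lemma is Gauss's summation theorem. We include its proof for
the parameters we need.

\begin{lemma}\label{lm:gauss}
If $x>0$, $u>0$ and $v\geq0$, then
\begin{equation}\label{eq:gauss}
\frac{\Gamma(x)\Gamma(x+u+v)}{\Gamma(x+u)\Gamma(x+v)}
=\sum_{k=0}^{\infty}\frac{(u)_k(v)_k}{k!}\,\frac{\Gamma(x+u+v)}{\Gamma(x+u+v+k)}.
\end{equation}
\end{lemma}
\textbf{Proof.} Expand $(1-t)^{-v}$ in the binomial series, whose terms
are non-negative:
\[
\frac{\Gamma(u)\Gamma(x)}{\Gamma(x+u)}
=\int\limits_0^1\frac{t^{u-1}(1-t)^{x+v-1}}{(1-t)^{v}}\,dt
=\sum_{k=0}^{\infty}\frac{(v)_k}{k!}\,\frac{\Gamma(u+k)\Gamma(x+v)}{\Gamma(x+u+v+k)}.
\]
Now multiply by $\Gamma(x+u+v)/[\Gamma(u)\Gamma(x+v)]$.~~$\square$

\medskip

Define
\[
W(s)=W_{A,B}(s)=\prod_{i=1}^q\frac{\Gamma(s+a_i)}{\Gamma(s+b_i)}.
\]

\begin{lemma}\label{lm:main}
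If $B\prec^WA$ and $a\leq a_1$, then $W_{A,B}\in\M_a$.
\end{lemma}
\textbf{Proof.} We use induction on $q$. If $a_q\leq b_1$, which is
always so for $q=1$, then $a_i\leq b_i$ for all $i$ and $W_{A,B}$ is a
product of the functions (\ref{eq:beta}).

Otherwise $a_1\leq b_1<a_q$, so there is an index $j$ with
$a_j\leq b_1<a_{j+1}$. Put $c=a_j+a_{j+1}-b_1$ and
\[
A'=(a_1,\ldots,a_{j-1},c,a_{j+2},\ldots,a_q),\qquad B'=(b_2,\ldots,b_q).
\]
Then
\begin{equation}\label{eq:factor}
W_{A,B}(s)=\frac{\Gamma(s+a_j)\Gamma(s+a_{j+1})}{\Gamma(s+c)\Gamma(s+b_1)}\,W_{A',B'}(s).
\end{equation}
Apply Lemma~\ref{lm:gauss} with $x=s+a_j$, $u=a_{j+1}-b_1$ and
$v=b_1-a_j$. It expands the fraction in (\ref{eq:factor}) in the
functions $\Gamma(s+a_{j+1})/\Gamma(s+a_{j+1}+k)$, with non-negative
coefficients independent of $s$. By (\ref{eq:beta}) the fraction
belongs to $\M_a$.

It remains to see that the induction hypothesis applies to $W_{A',B'}$.
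Since $a_j<c\leq a_{j+1}$, the entries of $A'$ are in ascending order
and are at least $a$. For $i<j$ we have $a_i'=a_i\leq b_1\leq b_i'$,
which gives the first $j-1$ partial sum inequalities. For
$j\leq k\leq q-1$,
\[
\sum_{i=1}^ka_i'=\sum_{i=1}^{k+1}a_i-b_1\leq\sum_{i=1}^{k+1}b_i-b_1=\sum_{i=1}^kb_i'.
\]
Thus $B'\prec^WA'$.~~$\square$

\begin{theorem}[Karp and Prilepkina]\label{th:main}
Let $B\prec^WA$ and $0<\sigma\leq\min_ia_i$. Then the function $f$ in
\emph{(\ref{eq:F})} belongs to $S_{\sigma}$ and to no $S_{\alpha}$ with
$\alpha<\sigma$, so its exact Stieltjes order is $\sigma$. Moreover,
$f$ is completely monotonic on $(0,\infty)$.
\end{theorem}
\textbf{Proof.} Lemma~\ref{lm:main} provides a probability measure
$\rho$ on $(0,1]$ with
\begin{equation}\label{eq:moments}
\int\limits_{(0,1]}t^s\rho(dt)=\frac{W(s)}{W(0)}<\infty\qquad(s>-a_1).
\end{equation}
For $s=n\in\N_0$ the right-hand side is $\prod_i(a_i)_n/(b_i)_n$.
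Integrating the binomial series term by term, we obtain
\begin{equation}\label{eq:repr}
f(z)=\int\limits_{(0,1]}\frac{\rho(dt)}{(1+tz)^{\sigma}}
\end{equation}
for $|z|<1$, and hence in $\C\setminus(-\infty,-1]$ by analytic
continuation. Therefore $f\in S_{\sigma}$. Differentiation under the
integral sign shows that $(-1)^nf^{(n)}(x)>0$ for all $n\geq0$ and
$x>0$.

Suppose that $f\in S_{\alpha}$ with $\alpha<\sigma$. Since $x/(1+tx)$
increases with $x$, formula (\ref{eq:S}) shows that $x^{\alpha}f(x)$ is
non-decreasing on $(0,\infty)$. Choose $\beta\in(\alpha,\sigma)$. Then
$(1+tx)^{-\sigma}\leq(1+tx)^{-\beta}\leq(tx)^{-\beta}$, so
(\ref{eq:repr}) and (\ref{eq:moments}) give
\[
0<f(1)\leq x^{\alpha}f(x)\leq x^{\alpha-\beta}\,\frac{W(-\beta)}{W(0)}
\qquad(x\geq1).
\]
Letting $x\to\infty$ yields a contradiction.~~$\square$

\medskip

\textbf{Remark.} The proof constructs the representing measure. Up to
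the factor $1/W(0)$, it is a multiplicative convolution of $q$
measures. Each of them is either a measure from (\ref{eq:beta}) or the
measure
\[
\delta_1+uv\,t^{a_{j+1}-1}\,{_2F_1}(u+1,v+1;2;1-t)\,dt
\]
of the fraction in (\ref{eq:factor}), formed with the parameters of the
corresponding induction step.

\textbf{Remark.} After the substitution $t=e^{-\tau}$,
Lemma~\ref{lm:main} also gives the complete monotonicity of $W$ in
Alzer's theorem. We do not claim to recover the logarithmic complete
monotonicity of $W$, nor the extension of positivity to the condition
$\sum_i(t^{a_i}-t^{b_i})\geq0$ on $(0,1]$ found in \cite{GI,Karp}.
Neither is part of Theorem~\ref{th:main}.

\paragraph{3. Complex parameters.}
Here we use two classical facts. First, by Gauss's theorem
\cite[Theorem~2.2.2]{AAR}, identity (\ref{eq:gauss}) holds for complex
$x,u,v$ with $\Re x>0$ and $\Re(x+u+v)>0$. Second, by Stirling's
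formula,
\begin{equation}\label{eq:stirling}
W(s)=s^{-\psi}(1+O(1/s))\quad\text{as}\quad s\to\infty,~~\Re s\geq0.
\end{equation}
The reduction of $q$ in the next lemma is in the spirit of
N{\o}rlund's expansions \cite{Norlund}.

\begin{lemma}\label{lm:complex}
If $\Re a_i>0$ for all $i$ and $\Re\psi>0$, then there is
$h\in L^1(0,1)$ such that $W(s)=\int_0^1t^sh(t)\,dt$ for $\Re s\geq0$.
\end{lemma}
\textbf{Proof.} For $q=1$ this is the beta integral. For $q\geq2$,
relabel the parameters so that $a_1$ has the smallest real part in $A$,
while $b_1$ and $b_2$ have the two largest real parts in $B$. As
$\Re\psi>0$, we have $\Re(b_1+b_2)>2\Re a_1$. Hence $c=b_1+b_2-a_1$ has
positive real part. With $u=b_1-a_1$, $v=b_2-a_1$ and $x=s+a_1$,
formula (\ref{eq:gauss}) gives
\[
W_{A,B}(s)=W_{A',B'}(s)\sum_{k=0}^{\infty}\frac{(u)_k(v)_k}{k!\,(s+c)_k},
\]
where now $A'=(a_2,\ldots,a_q)$ and $B'=(c,b_3,\ldots,b_q)$. This pair
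has the same $\psi$, so the induction hypothesis applies to it. By the
beta integral, the $k$-th term of the series equals
$\int t^s\nu_k(dt)$ for a complex measure $\nu_k$ on $(0,1]$ of total
variation
\[
\frac{|(u)_k(v)_k|}{k!\,(\Re c)_k}=O\bigl(k^{-1-\Re a_1}\bigr).
\]
Thus $\sum_k\nu_k$ is a finite complex measure. Its multiplicative
convolution with the summable density of $W_{A',B'}$ is the required
function $h$.~~$\square$

\medskip

Under the hypotheses of Lemma~\ref{lm:complex}, Meijer's function
$G^{q,0}_{q,q}$ with upper parameters $B$ and lower parameters $A$ is
given by
\begin{equation}\label{eq:G}
G(t)=\frac{1}{2\pi}\int\limits_{-\infty}^{\infty}W(iy)\,t^{-iy}\,dy.
\end{equation}
The integral converges for positive $t\neq1$: integrate the leading
term of (\ref{eq:stirling}) by parts and note that the remainder is
absolutely integrable at infinity.

\begin{theorem}\label{th:complex}
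\emph{(a)} If $\Re a_i>0$ for all $i$ and $\Re\psi>0$, then for every
complex $\sigma$
\begin{equation}\label{eq:density}
{_{q+1}F_q}(\sigma,A;B;-z)=\int\limits_0^1\frac{\rho(t)\,dt}{(1+tz)^{\sigma}},
\qquad z\in\C\setminus(-\infty,-1],
\end{equation}
where the function $\rho(t)=G(t)/[t\,W(0)]$ is summable on $(0,1)$.

\emph{(b)} Conversely, let \emph{(\ref{eq:density})} hold with a
summable $\rho$ for some $\sigma$ with $-\sigma\notin\N_0$. Then
$\Re\psi>0$. Moreover, $\Re a_i>0$ for each $i$ such that
$a_i-b_j\notin\N_0$ for all $j$.
\end{theorem}
\textbf{Proof.} (a) Take $h$ from Lemma~\ref{lm:complex}. Termwise
integration, as in (\ref{eq:repr}), proves (\ref{eq:density}) with
$\rho=h/W(0)$. The function $W(iy)$ is the Fourier transform of
$e^{-\tau}h(e^{-\tau})$, extended by zero to $\tau<0$. By the
Fej\'{e}r--Lebesgue theorem \cite[Chapter~I]{Titchmarsh}, the inversion
integral of a summable function is Ces\`{a}ro summable to that function
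almost everywhere. Here the inversion integral is (\ref{eq:G}), which
converges. Hence $G(t)=t\,h(t)$ almost everywhere on $(0,1)$.

(b) Comparison of Taylor coefficients gives
\[
m_n:=\int\limits_0^1t^n\rho(t)\,dt=\prod_{i=1}^q\frac{(a_i)_n}{(b_i)_n},
\qquad n\in\N_0.
\]
By the Weierstrass approximation theorem, a summable function on
$(0,1)$ is determined by its moments. If $-a_i\in\N_0$ for some $i$,
then $t^N\rho(t)$ has zero moments for large $N$. This forces $\rho=0$,
contrary to $m_0=1$. So $W(0)$ is finite and non-zero, and
$m_n=W(n)/W(0)$. Since $m_n\to0$ by dominated convergence,
(\ref{eq:stirling}) implies $\Re\psi>0$.

Now choose $N\in\N_0$ with $N+\Re a_i>0$ for all $i$, and apply
Lemma~\ref{lm:complex} to $A+N$ and $B+N$. The resulting function $h$
has the same moments as $W(0)t^N\rho(t)$, so the two coincide almost
everywhere. Consequently
\[
W(s)=W(0)\int\limits_0^1t^s\rho(t)\,dt
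\]
for $\Re s\geq N$, and then for $\Re s>0$ by analytic continuation. The
integral is bounded in this half-plane, so $W$ has no poles with
$\Re s\geq0$. If $a_i-b_j\notin\N_0$ for all $j$, then $-a_i$ is a pole
of $W$, whence $\Re a_i>0$.~~$\square$

\medskip

\textbf{Remark.} The two provisos in part (b) do not appear in the
statement of \cite[Theorem~2]{KP}, but they cannot simply be dropped.
For $\sigma=0$, formula (\ref{eq:density}) holds with $\rho=1$ whatever
$A$ and $B$ are. For $A=(-1/2,1)$ and $B=(-1/2,2)$ it holds with
$\rho=1$ for every $\sigma$.

\end{document}
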